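# Avalanches in the Gluon Cascade and the Orear Law of Inelastic Diffraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that the exponential fall-off of inelastic diffraction in $\sqrt{-t}$, proposed earlier on the basis of self-organized criticality, can be derived from the leading-logarithmic, large-$N_c$ gluon cascade of QCD. No cluster exponents are assumed. For an arbitrary localized target, the cross section for $|t|>q^2$ cannot fall faster than exponentially in $q$. For a target with an analytic profile, a Gaussian for instance, it falls exactly in this way. For a dense target the slope is calculated, and it depends neither on the projectile nor on the rapidity. For the profile $(b^2+a^2)^{-3/2}$ of the earlier model, the slope is shown to lie between $\sqrt3\,a/2$ and $a$. These two values are reached in the dense and in the dilute limit, respectively. All bounds are uniform in the ultraviolet cutoff.

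---

In 1998, Meng, Rittel and Zhang proposed [1] that the colorless objects seen in diffraction are avalanches in a self-organized critical system of soft gluons. The main consequence, summarized and compared with data by Tabelow [2], is

$$\frac{d\sigma}{dt}=C\exp(-2a\sqrt{-t}),\qquad a=\sqrt{3/5}\;r_{\rm p}.\tag{1}$$

This is the squared Fourier transform of the profile $(b^2+a^2)^{-3/2}$. The profile came from a geometrical argument with avalanche exponents read off from data.

Behavior of the type (1) is known as the Orear law [3]. It has also been obtained from multi-Pomeron series [4], from an approximate unitarity equation [5], and from the poles of a rationally unitarized amplitude [6]. In each case the form of the rescattering is an input. Small-$x$ QCD, on the other hand, prescribes the rescattering [7,8]. It has been used to obtain the distribution of rapidity gaps [9,10], and to study the dependence on impact parameter and momentum transfer numerically or through traveling waves [11]. To our knowledge, no law for diffractive dissociation at large $|t|$ has been derived from it. This leaves two questions:

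- Does the gluon cascade generate the $\sqrt{-t}$ in the exponent by itself?
- What fixes the slope? Is it independent of the projectile, and is it a radius?

We first recall three standard ingredients.

First, the gluons of the projectile form a cascade of color dipoles [7]. A dipole $d=(x,y)$ of size $r=|x-y|$ splits into $(x,z)$ and $(z,y)$ at the rate

$$K\,d^2z=\frac{r^2\,d^2z}{2\pi|x-z|^2|z-y|^2}$$

per unit of $\tau=\alpha_sN_cY/\pi$. We put $\zeta=\min(|z-x|,|z-y|)$, keep only emissions with $\zeta>\rho r$, and call the resulting kernel $K_\rho$. The total rate $\omega_\rho\le2\ln(1/\rho)+C$ is the same for all dipoles. The number of dipoles therefore has a geometric distribution. The cascade commutes with translations, rotations and dilations. For $u\ge0$, the average $\mathbb E_d\prod_iu(d_i)$ over the cascade of $d$ is the smallest non-negative solution, with initial value $u$, of the Balitsky–Kovchegov (BK) equation [8]

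$$\partial_\tau u(x,y)=\int d^2z\,K_\rho\,[u(x,z)u(z,y)-u(x,y)].\tag{2}$$

We fix $\tau>0$ and an exponent $1<\alpha<2$. A *projectile* is any probability distribution of initial dipoles with $\mathbb E\,r^\alpha<\infty$.

Second, the target is described by its dipole $S$-matrix $e^{-\Omega(x,y)}$ at the rapidity of the gap. In some fixed unit of length, let

$$\langle x\rangle=\sqrt{1+|x|^2},\qquad \delta(x,y)=\frac{r}{\langle x\rangle\langle y\rangle}\le\min(1,r).$$

This is the chordal distance on a sphere, used in the BK equation by Gubser [12]. We consider two properties.

**(A)** One has $0\le\Omega\le M\delta^\alpha$. Moreover, there is a disc such that, for every $\vartheta>0$, $\Omega$ has a positive lower bound on the dipoles in the disc with $r\ge\vartheta$.

**(B)** The function $b\mapsto\Omega(x+b,y+b)$ is analytic for $|\mathrm{Im}\,b|<\eta_0$. In each smaller tube, $|\Omega(x+i\eta,y+i\eta)|\le M\delta(x,y)^\alpha$, with $M$ depending on the tube.

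Property (A) says that small or distant dipoles hardly interact, and that the target is not empty.

Third, inelastic diffraction off an intact target is given by the fluctuations of the amplitude [9,10]:

$$f(b)=e^{-\sum_i\Omega(x_i+b,\,y_i+b)},\qquad A(k)=\int d^2b\,e^{-ik\cdot b}[1-f(b)],\qquad \frac{d\sigma}{d^2k}=\frac{\mathrm{Var}\,A(k)}{(2\pi)^2}.$$

Let $P_q$ project onto Fourier components with $|k|>q$, and let $\|\cdot\|$ be the norm of $L^2(d^2b)$. The cross section for $|t|>q^2$ is

$$\sigma_>(q)=\mathbb E\,\|P_q(f-\mathbb Ef)\|^2 .$$

We define two slopes $a_-\le a_+$. The first is the supremum of all $s$ with $\sigma_>(q)\le Ce^{-2sq}$. The second is the infimum of all $s$ with $\sigma_>(q)\ge ce^{-2sq}$. In both cases the inequality must hold for all large $q$ and all small $\rho$, with the same constants. Eq. (1) would give $a_-=a_+=a$. Throughout, $c$ and $C$ denote positive constants independent of $\rho$ and of the large parameter.

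**What can be proved?**

**Theorem 1.** *Under (A), $a_+\le a_{\max}<\infty$, where $a_{\max}$ does not depend on the projectile.*

**Theorem 2.** *Under (A) and (B), $a_-\ge a_{\min}>0$, where $a_{\min}$ does not depend on the projectile. If $\mathrm{Re}\,\Omega(x+i\eta,y+i\eta)\ge0$ for all dipoles and all $|\eta|<a_*\le\eta_0$, then $a_-\ge a_*$ at every $\tau$.*

Together they give the Orear law in the form

$$c\,e^{-Cq}\le\sigma_>(q)\le C\,e^{-cq}.\tag{3}$$

To calculate the slope, we take a target of opacity $\kappa>0$ and thickness $T$:

$$\Omega(x,y)=\tfrac12\kappa\,\min(r,r_0)^2\,[T(x)+T(y)].\tag{4}$$

Here $T\ge0$ is radially symmetric and not identically zero. It is analytic for $|\mathrm{Im}\,b|<\eta_0$, with $|T(b+i\eta)|\le C\langle b\rangle^{-2\alpha}$ in each smaller tube. Since $\delta\ge\min(r,1)/2\langle x\rangle^2$, and likewise for $y$, both (A) and (B) hold. With $e=(1,0)$, put

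$$\Lambda(\eta)=\sup_{b\in\mathbb R^2}\,[-\mathrm{Re}\,T(b+i\eta e)],\qquad a_*=\sup\{\eta:\Lambda(\eta)=0\}.\tag{5}$$

The function $\Lambda$ is even, non-negative and zero at the origin. It is convex by the three-lines theorem applied to $e^{-T}$.

**Theorem 3.** *Consider the target (4) with $a_*<\eta_0$, at any $\tau>0$. Then $a_-\ge a_*$, and*

$$\lim_{\kappa\to\infty}a_-=\lim_{\kappa\to\infty}a_+=a_*.\tag{6}$$

*For $T=(b^2+a^2)^{-p}$ with $p>1$, and for every $\kappa$,*

$$a\sin\frac{\pi}{2p}\le a_-\le a_+\le a.\tag{7}$$

*Both slopes tend to the left end of (7) as $\kappa\to\infty$ and to the right end as $\kappa\to0$. All limits are uniform in the projectile.*

The idea is that an avalanche of $n$ dipoles in a fixed region has probability exponentially small in $n$, and produces Fourier components up to $q\sim n$. Exponential fluctuations of this kind were found by Mueller in a model without transverse dimensions [7]. Salam found them in the full cascade, by an approximate moment calculation and by simulation [13] (see also [14]). He also observed that they can start anywhere from one early dipole. We prove the required forms of these statements first.

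**How strongly can the cascade fluctuate?** Write $V_\beta=\sum_ir_i^\beta$ and $G=\sum_i\delta(d_i)^\alpha$. Let $Z$ be the sum of $\zeta$ over all emissions. Every endpoint lies within distance $Z$ of one of the two initial endpoints.

**Lemma 1.** *Put $\chi=54/(2-\alpha)$ and $\lambda=e^{-\chi\tau}/4$. At all rapidities up to $\tau$,*

$$\mathbb E_dV_\alpha\le e^{\chi\tau}r^\alpha,\quad \mathbb E_dG\le e^{\chi\tau}\delta^\alpha,\quad \mathbb E_dZ\le e^{\chi\tau}r,\quad \mathbb E_de^{\lambda G}\le1+\delta^\alpha.\tag{8}$$

*Proof.* Let $D$ be either the Euclidean distance or $\delta$. Let $dS$ be $d^2z$ or $d^2z/\langle z\rangle^4$, respectively. In both cases

$$K\,d^2z=\frac{D(x,y)^2\,dS}{2\pi D(x,z)^2D(z,y)^2},$$

and a disc of $D$-radius $s$ has measure $\pi s^2$ (for $\delta$, up to $s=1$).

By symmetry it suffices to treat the region $s=D(z,y)\le D(x,z)$. There, with $D=D(x,y)$, one has $D(x,z)\ge(s+D)/3$. For $1\le\beta\le\alpha$, the triangle inequality gives

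$$|D(x,z)^\beta+D(z,y)^\beta-D^\beta|\le3s(s+D)^{\beta-1}.$$

The right side also bounds $\delta(x,z)^\beta\delta(z,y)^\beta$ in the chordal case. It bounds $\zeta$ in the Euclidean case with $\beta=1$. The integral of each of these three quantities against $K$ is therefore at most

$$54D^2\int_0^\infty(s+D)^{\beta-3}ds\le\chi D^\beta.$$

Hence $\mathbb EV_1$, $\mathbb EV_\alpha$ and $\mathbb EG$ grow at most at the rate $\chi$, and $\partial_\tau\mathbb EZ\le\chi\,\mathbb EV_1$.

It also follows that $1+\epsilon\,\delta^\alpha$ is a supersolution of (2) if $\dot\epsilon=\chi(\epsilon+\epsilon^2)$. Starting from $\epsilon=2\lambda$, one has $\epsilon\le1$ up to rapidity $\tau$. Since $e^{\lambda\delta^\alpha}\le1+2\lambda\delta^\alpha$, the last bound follows. ∎

The Cauchy–Schwarz inequality gives one more estimate that we shall use repeatedly:

$$\int d^2b\;\delta(x+b,y+b)^\alpha\le\frac{\pi r^\alpha}{\alpha-1}.\tag{9}$$

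**Where can an avalanche start, and how large can it become?** Let $d_*$ be the dipole with endpoints $\pm e/2$.

**Lemma 2.** *Let $U$ be a non-empty open set of dipoles. At any given positive rapidity, and for all small $\rho$, the cascade contains a dipole in $U$ with probability at least $c_U>0$.*

*Proof.* Identify each dipole with the orientation-preserving similarity that maps $d_*$ onto it. Passing to a daughter is then right multiplication by a group element whose distribution does not depend on the parent.

Take $(x_0,y_0)$ in the support of the projectile and $(x,y)\in U$, with the four points distinct. Two emissions give $(x_0,y_0)\to(x_0,y)\to(x,y)$. By continuity, the result stays in $U$ if the initial dipole and these two group elements vary in small neighborhoods, and if elements close enough to the identity are inserted between the factors and at the end.

Call an emission soft if $\zeta\le\theta r$, and hard otherwise. Take $\theta$ so small that the two prescribed emissions are hard. Follow one line of descent, choosing the longer daughter at a soft emission and tossing a coin at a hard one. The two kinds form independent Poisson processes, and the hard one does not depend on $\rho<\theta$.

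With a probability $c(\theta)>0$, the initial dipole is in its neighborhood and exactly the two prescribed hard emissions occur. Each soft element is within $O(\zeta/r)$ of the identity, and the expected sum of these $\zeta/r$ is $O(\theta)$. For small $\theta$, the soft emissions therefore leave the result in $U$ with probability at least $1/2$. ∎

**Lemma 3.** *There are $R$ and $C_0$, depending only on $\tau$ and $\alpha$, with the following property. For the cascade of $d_*$ at rapidity $\tau/2$, for $\rho\le1/10$ and all large $n$, the event*

$$\mathcal A_n=\{\text{all endpoints lie in }|z|\le R,\quad V_2\ge n,\quad V_\alpha\le C_0n\}$$

*has probability at least $e^{-C_0n}$.*

*Proof.* Put $R=1+4e^{\chi\tau}$. Let $\mathbb 1$ be the indicator of the first condition in $\mathcal A_n$, and let $u_0=\mathbb E_d\mathbb 1$. By the bound on $Z$, one has $u_0\ge1-r/4$ for $x,y$ in the unit disc.

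We use a test function, as in Kaplan's blow-up method [15]:

$$\psi(x,y)=r^2\varphi(x)\varphi(y),\qquad\varphi(z)=\max(0,1-|z|^2).$$

Let $L$ be the linearization of (2) about $u_0$,

$$Lv=\int d^2z\,K_\rho\,[v(x,z)u_0(z,y)+u_0(x,z)v(z,y)-v(x,y)].$$

We claim that

$$\int d^2z\,K_\rho\,\psi(x,z)\psi(z,y)\ge\psi/8,\qquad L\psi\ge-C\psi.\tag{10}$$

Both are trivial where $\psi=0$, so let $x,y$ lie in the unit disc. The first integral equals $(\psi/2\pi)\int_{\zeta>\rho r}\varphi^2d^2z$, which is at least $(1/6-4\rho^2)\psi\ge\psi/8$.

The first term of $L\psi$ equals

$$r^2\varphi(x)\int_{\zeta>\rho r}\frac{d^2z\;\varphi(z)u_0(z,y)}{2\pi|z-y|^2}.$$

Keep only the circles $|z-y|=s$ with $\rho r<s<r/4\le1/2$. On every such circle, $\varphi(z)u_0(z,y)\ge\varphi(y)-3s$, since $\varphi$ has Lipschitz constant 2.

If $s\ge18\varphi(y)$, then $|y|^2\ge35/36$. On the third of the circle facing the origin, $\varphi(z)\ge s(|y|-s)\ge s/3$ and $u_0\ge1/2$. The circular mean is then at least $s/18\ge\varphi(y)$.

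Integrating over $ds/s$, the first term of $L\psi$ is at least $[\ln(1/4\rho)-54]\psi$. The same holds for the second term. The two logarithms cancel the one in $\omega_\rho$, which proves (10).

Let $u_k$ be the coefficient of $\epsilon^k$ in $\mathbb E_d[\mathbb 1\prod_i(1+\epsilon\psi(d_i))]$. These are bounded functions. They start from $u_1=\psi$ and $u_k=0$ for $k\ge2$, and by (2) they obey

$$\partial_\tau u_k=Lu_k+\sum_{j=1}^{k-1}\int d^2z\,K_\rho\,u_j(x,z)u_{k-j}(z,y).$$

The evolution generated by $L$ preserves positivity. By (10) and induction on $k$, at rapidity $\tau'\le\tau$,

$$u_k\ge e^{-Ck\tau'}(\tau'/8)^{k-1}\psi.$$

Since $\psi\le r^2$, the cascade of $d_*$ satisfies $\mathbb E[\mathbb 1V_2^k]\ge k!\,u_k\ge k!\,c^k$.

When $\mathbb 1=1$, one has $V_2\le(2R)^{2-\alpha}V_\alpha$ and $V_\alpha\le(1+R^2)^\alpha G$. Thus (8) gives

$$\mathbb E[\mathbb 1e^{\lambda_1V_\alpha}]\le2,\qquad\mathbb E[\mathbb 1V_2^{2k}]\le(2k)!\,C^{2k}$$

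for some $\lambda_1>0$. By the Paley–Zygmund inequality, $\mathbb 1V_2^k\ge k!\,c^k/2$ with probability at least $e^{-Ck}$. Taking $k$ proportional to $n$, we get $\mathbb P(\mathbb 1=1,\,V_2\ge n)\ge2e^{-C_1n}$. The part of this event with $V_\alpha>C_0n$ has probability at most $2e^{-\lambda_1C_0n}$. This is below $e^{-C_1n}$ if $C_0\ge C_1$ is large enough. ∎

The two lemmas combine as follows. By Lemma 2, Eq. (8) and Markov's inequality, with probability at least $c_U/2$ the state at $\tau/2$ contains a dipole in $U$ and has bounded $V_\alpha$. The descendants of the other dipoles then have $V_\alpha\le C_U$ with conditional probability at least $1/2$. The chosen dipole evolves independently of them.

Hence, for any event $\mathcal A$ of the cascade of $d_*$, with probability at least $c_U\mathbb P(\mathcal A)/4$ the final state consists of two parts. One is a configuration from $\mathcal A$, moved by a similarity that takes $d_*$ into $U$. The other is a remainder with $V_\alpha\le C_U$. We say that $\mathcal A$ has been *planted in* $U$. The remainder changes $\ln f$ by at most $MC_U$, for real $b$ and, under (B), for complex $b$. The projectile enters the lower bounds below only through such constant factors.

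**Why can no target give a faster fall-off?** We need a standard kind of estimate: a nearly band-limited function that is very small in one disc is small in any other.

**Lemma 4.** *Given $\ell$ and $\ell'$, there is $c>0$ such that the following holds for large $w$. Let $B,B'$ be discs of radius $\ell$ with centers at most $\ell'$ apart. Suppose $\|g\|\le w$, $|g|\le e^{-w}$ on $B$, and $\|P_{cw}g\|\le e^{-w}$. Then $\|g\|_{L^2(B')}\le e^{-w/2}$.*

*Proof.* Put $q=cw$. The directional derivatives of order $m$ of $g-P_qg$ are bounded by $q^{m+1}w$. Its Taylor polynomial $Q$ of degree $m-1$ about the center of $B$ therefore approximates it on $B\cup B'$ within $qw\,[3q(\ell+\ell')/m]^m$.

Expanding in Legendre polynomials on a square inside $B$ gives $\|Q\|_{L^2(B')}\le\Gamma^m\|Q\|_{L^2(B)}$, with $\Gamma>1$ depending only on $\ell'/\ell$. Take $m=\lfloor w/(4\ln\Gamma)\rfloor$. Then take $c$ so small that the Taylor error is below $e^{-w}$. We obtain $\|Q\|_{L^2(B)}\le Ce^{-w}$, and hence $\|g\|_{L^2(B')}\le Ce^{-3w/4}$. ∎

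*Proof of Theorem 1.* After a translation, the disc in (A) is $|z|\le4\ell$. Put $v_j=j\ell e$ for $j=0,\dots,J$. Let $U_j$ consist of the dipoles with size between $\ell/4R$ and $\ell/2R$ and midpoint within $\ell/2$ of $v_j$. Let $E_j$ be the event that $\mathcal A_n$ is planted in $U_j$. The avalanche then lies within distance $\ell$ of $v_j$.

In $\mathcal A_n$, the dipoles shorter than $\vartheta$ contribute at most $\vartheta^{2-\alpha}C_0n$ to $V_2$. This is at most $n/2$ for a suitable fixed $\vartheta$. So at least $n/8R^2$ dipoles have size $\ge\vartheta$. By (A), there is $c_1>0$ such that on $E_j$

$$f(b)\le e^{-w}\quad\text{for }|b+v_j|\le3\ell,\qquad w=c_1n.\tag{11}$$

Let $B'$ be the disc $|b+v_J|\le\ell$. On $E_0$ and for $b\in B'$, the avalanche contributes at most $CJ^{-2\alpha}n$ to $-\ln f$. Fix $J$ so that this is below $w/8$. This choice does not involve the projectile. For large $n$,

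$$f\ge e^{-w/4}\quad\text{on }B',\text{ in the event }E_0.\tag{12}$$

On every $E_j$, Eq. (9) gives $\|1-f\|^2\le\int(1-f)\,d^2b\le Cn$.

Take $c$ from Lemma 4 with $\ell'=J\ell$. Suppose each $E_j$ contained a configuration $f_j$ with $\|P_{cw}(f_j-\mathbb Ef)\|\le e^{-w}/2$. By (11), Lemma 4 would apply to every difference $f_j-f_{j+1}$, with $B$ centered at $-v_j$. Summing would give $\|f_0-f_J\|_{L^2(B')}\le Je^{-w/2}$. But (11) and (12) give $f_0-f_J\ge e^{-w/4}-e^{-w}$ on $B'$, a contradiction for large $n$.

Thus, for some $j$, all configurations in $E_j$ violate the supposed bound. Therefore

$$\sigma_>(cc_1n)\ge\tfrac14e^{-2w}\min_j\mathbb P(E_j)\ge c'e^{-(2c_1+C_0)n}.$$

This proves the theorem with $a_{\max}=(2c_1+C_0)/2cc_1$. ∎

**Why is the fall-off exponential for a smooth target?**

*Proof of Theorem 2.* Let $|\eta|<\eta_0$. For each configuration, $1-f$ is analytic and $O(\langle b\rangle^{-2\alpha})$ in the tube. Shifting the contour and using Plancherel's theorem,

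$$\int\frac{d^2k}{(2\pi)^2}\,e^{2\eta\cdot k}|A(k)|^2=\|1-f(\cdot-i\eta)\|^2.\tag{13}$$

Suppose that, for all dipoles and all directions of $\eta$,

$$\mathrm{Re}\,\Omega(x+i\eta,y+i\eta)\ge-\tfrac14\lambda\,\delta^\alpha.\tag{14}$$

For complex $H$ one has

$$|1-e^{-H}|\le\min(2,|H|)\max(1,e^{-\mathrm{Re}H}).\tag{15}$$

Let $G_b$ denote $G$ for the configuration translated by $b$. Then

$$|1-f(b-i\eta)|^2\le2MG_b\,e^{\lambda G_b/2}\le\frac{4M}{\lambda}\,(e^{\lambda G_b}-1).$$

By (8) and (9), the expectation of (13) is at most $4\pi M\,\mathbb E r^\alpha/[\lambda(\alpha-1)]$. We now use $\mathrm{Var}A\le\mathbb E|A|^2$ and sum over finitely many closely spaced directions of $\eta$. This gives $\sigma_>(q)\le Ce^{-2sq}$ for every $s<|\eta|$.

By (B) and Cauchy's estimate, $|\Omega(x+i\eta,y+i\eta)-\Omega(x,y)|\le C|\eta|\delta^\alpha$ for small $|\eta|$. Since $\Omega(x,y)\ge0$, condition (14) holds for all $|\eta|$ below some $a_{\min}>0$. If $\mathrm{Re}\,\Omega\ge0$ for $|\eta|<a_*$, then (14) holds in that range at every $\tau$. ∎

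Two extensions follow at once.

The bounds of Theorems 1 and 2 survive BK evolution of the target through any finite rapidity $\tau_0$, so the gap may have any finite size. For the upper bound, the new $f$ is a conditional expectation of the old $f$ at rapidity $\tau+\tau_0$, and conditioning reduces variances. For the lower bound, Jensen's inequality and (8) give $\Omega\le Me^{\chi\tau_0}\delta^\alpha$ for the evolved target. Also, by Lemma 2 and similarity, each dipole has with probability at least $c$ a descendant whose endpoints are within $r/4$ of its own. Hence (A) persists, uniformly in $\rho$, in a disc of half the radius.

Furthermore, Theorem 2 makes the measures $d\sigma$ bounded and tight as $\rho\to0$. They have weak limit points, and every limit point obeys the same exponential bounds.

**What determines the slope?** Theorem 2 already gives $a_-\ge a_*$ for the target (4). The converse rests on the following estimate.

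**Lemma 5.** *Let $0<\epsilon\le1/10$, $s>0$, $0<h<\eta$ and $\eta+h<\eta_0$. Suppose that both difference quotients $\pm[\Lambda(\eta\pm h)-\Lambda(\eta)]/h$ lie between $(1-\epsilon)s$ and $(1+\epsilon)s$. Let $T_1$ bound $|\nabla T|$ for $|\mathrm{Im}\,b|\le\eta+h$, and put $\ell=\min(r_0/2,\ \epsilon hs/T_1)$. Then*

$$a_+\le(1+30\epsilon)\,\eta+\frac{5C_0R^2}{\kappa s\ell^2}.\tag{16}$$

*Proof.* We first tune the strength of the avalanche. On $\mathcal A_n$, the ratio $V_2/n$ lies between 1 and a constant. Hence, for some $j$ in a fixed finite range, the part of $\mathcal A_n$ with $(1+\epsilon)^j\le V_2/n\le(1+\epsilon)^{j+1}$ has probability at least $ce^{-C_0n}$. Plant it in the set of dipoles with midpoint within $\ell/2$ of the origin and

$$(1+\epsilon)^{-j-1}<(2Rr/\ell)^2<(1+\epsilon)^{-j}.$$

Only finitely many such sets occur, so the resulting event $E$ has probability at least $ce^{-C_0n}$. On $E$ the avalanche lies in $|z|\le\ell$. Its strength $N=\kappa\sum_ir_i^2$ is within a factor $1+\epsilon$ of $\kappa n(\ell/2R)^2$.

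By the choice of $\ell$, throughout $|\mathrm{Im}\,b|\le\eta+h$,

$$|\ln f(b)+NT(b)|\le\epsilon hsN+C.$$

Let $I(\eta')$ denote the quantity (13) for the shift $\eta'e$. Eqs. (15) and (9) give

$$I(\eta\pm h)\le Cn\,e^{2N[\Lambda(\eta\pm h)+\epsilon hs]}.$$

On some fixed disc of real $b$ we have $-\mathrm{Re}\,T(b-i\eta e)\ge\Lambda(\eta)-\epsilon hs$. Also $\Lambda(\eta)\ge(1-\epsilon)hs>2\epsilon hs$, so $|f|$ is exponentially large there. Thus

$$I(\eta)\ge c\,e^{2N[\Lambda(\eta)-2\epsilon hs]}.\tag{17}$$

The region $k_1>(1+5\epsilon)sN$ contributes at most $e^{-2h(1+5\epsilon)sN}I(\eta+h)$ to $I(\eta)$. The region $k_1<(1-5\epsilon)sN$ contributes at most $e^{2h(1-5\epsilon)sN}I(\eta-h)$. Both amounts are bounded by $Cn\,e^{2N[\Lambda(\eta)-3\epsilon hs]}$, which is negligible against (17). So the strip $|k_1-sN|\le5\epsilon sN$ carries at least half of $I(\eta)$, and this tends to infinity with $n$.

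Now use $\mathrm{Var}A=\frac12\mathbb E|A-A'|^2$, where $A'$ belongs to an independent cascade. With probability at least $1/2$ that cascade has bounded $V_\alpha$, and hence bounded $I(\eta)$. If this occurs together with $E$, then for large $n$

$$\int_{\rm strip}\frac{d^2k}{(2\pi)^2}\,|A-A'|^2\ge e^{-2\eta(1+5\epsilon)sN}.$$

Given $q$, choose $n$ by $(1-5\epsilon)s\kappa n(\ell/2R)^2=(1+\epsilon)q$. The strip then lies in $|k|>q$. Moreover, $(1+5\epsilon)sN\le(1+30\epsilon)q$ and $n\le9R^2q/\kappa s\ell^2$. Therefore

$$\sigma_>(q)\ge c\,e^{-C_0n-2(1+30\epsilon)\eta q},$$

which proves (16). ∎

*Proof of Theorem 3.* Choose $\eta\in(a_*,a_*+\epsilon)$, below $\eta_0$, at which the convex function $\Lambda$ is differentiable. Then $s=\Lambda'(\eta)>0$, and Lemma 5 applies for small $h$. Letting $\kappa\to\infty$ in (16), and then $\epsilon\to0$, gives (6).

Now let $T=(b^2+a^2)^{-p}$, so that $\eta_0=a$ and we may take any $\alpha\le p$ in $(1,2)$. For real $b$ and $0<\eta<a$, the variable $X=(b+i\eta e)^2+a^2$ fills the region

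$$\mathrm{Re}\,X\ge a^2-\eta^2+(\mathrm{Im}\,X)^2/4\eta^2.$$

The largest value of $|\arg X|$ in this region is $\arcsin(\eta/a)$. Hence $\mathrm{Re}\,X^{-p}\ge0$ throughout the region exactly when $\eta\le a\sin(\pi/2p)$. This is $a_*$.

As $\xi=a-\eta\to0$, the region divided by $a^2-\eta^2$ increases to the half-plane with real part $\ge1$. Therefore $\Lambda(a-\xi)=[c_p+o(1)]\,\xi^{-p}$, where $c_p>0$ because $p>1$.

Take $s=pc_p\xi^{-p-1}$, and let $h$ be a small fixed multiple of $\xi$, depending on $\epsilon$. Lemma 5 then applies for all small $\xi$. Here $T_1\le C\xi^{-p-1}$, so $\ell\ge c\xi$. The last term of (16) is $O(\xi^{p-1})$ at fixed $\kappa$. Letting $\xi\to0$ and then $\epsilon\to0$ gives $a_+\le a$.

Finally, $M$ is proportional to $\kappa$. For any $|\eta|<a$, condition (14) thus holds once $\kappa$ is small enough. So $a_-\to a$ as $\kappa\to0$. ∎

**What follows for specific targets?**

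1. Take the profile of Refs. [1,2] as the thickness function, that is, $p=3/2$. Then
$$\frac{\sqrt3}{2}\,a\le a_-\le a_+\le a$$
for every projectile, rapidity $\tau$ and opacity. The slope of Eq. (1) is the dilute limit. For a dense target the slope is smaller by the factor $\sqrt3/2$. A radius extracted from it by means of (1) would be too small by 13%.

2. For a Gaussian $T$, any calculation with a bounded number of dipoles gives a fall-off faster than every exponential. Indeed, $G$ is then bounded, and (13) has finite mean for all $\eta$. The full cascade nevertheless obeys (3) for every $\tau>0$. Here the Orear law is created entirely by avalanches of unbounded size, with no parameter tuned. Since $a_*=0$, the slope tends to zero in the dense limit.

3. Let $T=\exp(-\sqrt{b^2+a^2}/\Delta)$ with $a>\pi\Delta/2$. The supremum of $|\mathrm{Im}\sqrt X|$ is $\eta$, so $a_*=\pi\Delta/2$. The dense-limit slope measures the surface thickness $\Delta$ and does not involve $a$. For comparison, a rational amplitude $\kappa T/(1+\kappa T)$, as in [6], is singular where $T$ is real and negative. For large $\kappa$ and $a>\pi\Delta$, this gives $\pi\Delta$. The cascade gives half of that value.

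In summary, the $\sqrt{-t}$ in the exponent of Eq. (1) follows from the QCD gluon cascade for every target obeying (A) and (B). No target obeying (A) gives a faster fall-off. The derivation does not use the power laws of self-organized criticality, so observing the Orear law does not by itself test them. For the dense targets (4), the slope is universal with respect to projectile and rapidity. It equals the width of the complex tube in which $\mathrm{Re}\,T\ge0$, and this is not in general a radius.

These results hold within the fixed-coupling, leading-logarithmic, large-$N_c$ theory. They concern the exponent of $\sigma_>(q)$ at large $q$. We have not determined the prefactor or the value of $q$ at which this regime begins. We have not shown that $a_-=a_+$ at intermediate opacity, and no comparison with data has been made.

**References**

[1] T. Meng, R. Rittel and Y. Zhang, hep-ph/9801392; T. Meng, R. Rittel, K. Tabelow and Y. Zhang, hep-ph/9807314; C. Boros et al., hep-ph/9905318.

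[2] K. Tabelow, hep-ph/0101082.

[3] J. Orear, Phys. Lett. 13 (1964) 190.

[4] A. A. Anselm and I. T. Dyatlov, Phys. Lett. B 24 (1967) 479.

[5] I. V. Andreev and I. M. Dremin, JETP Lett. 6 (1967) 262; reviewed in arXiv:1311.4159.

[6] S. M. Troshin and N. E. Tyurin, hep-ph/0308027; arXiv:1203.5137.

[7] A. H. Mueller, Nucl. Phys. B 415 (1994) 373; B 437 (1995) 107.

[8] I. Balitsky, Nucl. Phys. B 463 (1996) 99; Yu. V. Kovchegov, Phys. Rev. D 60 (1999) 034008.

[9] M. L. Good and W. D. Walker, Phys. Rev. 120 (1960) 1857; Yu. V. Kovchegov and E. Levin, Nucl. Phys. B 577 (2000) 221.

[10] A. D. Le, A. H. Mueller and S. Munier, arXiv:2103.10088.

[11] K. Golec-Biernat and A. M. Staśto, hep-ph/0306279; C. Marquet, R. Peschanski and G. Soyez, hep-ph/0502020; C. Flensburg and G. Gustafson, arXiv:1004.5502.

[12] S. S. Gubser, arXiv:1102.4040.

[13] G. P. Salam, hep-ph/9509353.

[14] L. Dominé, G. Giacalone, C. Lorcé, S. Munier and S. Pekar, arXiv:1810.05049.

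[15] S. Kaplan, Commun. Pure Appl. Math. 16 (1963) 305.
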